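\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\hD}{\widehat{\mathrm{D}}}
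\newcommand{\HH}{\mathrm{HH}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Categorical Dynamics of Holomorphic Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove three results for all projective holomorphic symplectic varieties, in particular for hyperk\"ahler varieties of any dimension and deformation type.
\begin{enumerate}[label=(\roman*)]
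\item The kernel of every derived equivalence becomes a shifted sheaf on the generic fibre of a generic noncommutative deformation. This is the symplectic counterpart of Orlov's purity theorem for abelian varieties.
\item The resulting shift is a quasimorphism on the autoequivalence group, and its homogenization lies between the lower and upper shifting numbers. This answers a question of Fan--Filip for these varieties.
\item The categorical Gromov--Yomdin equality, which fails on every projective hyperk\"ahler variety, holds on the generic fibre for every autoequivalence, together with its polynomial refinement. This gives a linear lower bound for the whole undeformed entropy function.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}
The entropy function $h_t(\Phi)$ of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} records how fast the iterates of an autoequivalence grow, and how fast they drift in cohomological degree. For abelian varieties, Fan \cite{Fan} proved that
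$$
h_t(\Phi)=\log\rho(N(\Phi))+t\tau(\Phi),
$$
where $N(\Phi)$ is the numerical action and the shifting number $\tau$ is a quasimorphism; see also Yoshida \cite{Yos2}. Fan's proof starts from Orlov's theorem \cite{Orlov} that the kernel of $\Phi$ is a shifted sheaf.

On a K3 surface, purity of kernels, the entropy formula and the quasimorphism property can all fail. We show that all three are restored by deforming the derived category, and that this works for every holomorphic symplectic variety.

Throughout, $X$ is a connected smooth complex projective variety of dimension $d>0$ with a nondegenerate holomorphic two-form. Examples are hyperk\"ahler varieties, abelian varieties of even dimension, and their products.

\medskip
\noindent\textbf{Purity of kernels.}
A \emph{deformation} $\cX$ of $X$ is a deformation of its derived category over $\bC[[\hbar]]$; see Section~\ref{sec:def}. Its first-order term is a class in
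$$
\HH^2(X)\cong H^2(X,\cO_X)\oplus H^1(X,T_X)\oplus H^0(X,\textstyle\bigwedge^2T_X).
$$
We call $\cX$ \emph{generic} if this class avoids an explicit countable union of proper linear subspaces. Generic deformations always exist.

An equivalence $\Phi\colon\Db(X)\to\Db(Y)$ carries $\cX$ to a deformation of $Y$, and its kernel $K_\Phi$ deforms to a kernel $\tK_\Phi$. Two deformed kernels are \emph{isogenous} if they become isomorphic on the generic fibre, that is, after inverting $\hbar$.

\begin{thm}\label{thm:purity}
Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence, with $Y$ smooth and projective. There is a unique integer $\sh(\Phi)$ such that, for every generic deformation of $X$, the kernel $\tK_\Phi$ is isogenous to $E[\sh(\Phi)]$, where $E$ is a flat deformation of a coherent sheaf on $X\times Y$.
\end{thm}

So although the cohomological amplitude of $K_\Phi$ can be arbitrarily large, a single degree survives the deformation.

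\medskip
\noindent\textbf{A translation quasimorphism.}
The lower and upper shifting numbers $\tau^-(\Phi)\le\tau^+(\Phi)$ are the slopes of $h_t(\Phi)$ at $-\infty$ and $+\infty$. Fan and Filip studied them as analogues of the Poincar\'e translation number. They asked whether the autoequivalence group carries a quasimorphism with values in $[\tau^-,\tau^+]$ \cite[\S1]{FF}.

The answer is positive for varieties with ample or anti-ample canonical bundle \cite{FF} and for abelian varieties \cite{FanS}. In these cases $\tau^-=\tau^+$. On hyperk\"ahler varieties the two numbers differ, and their mean need not be a quasimorphism (Example~\ref{eg:mean}).

\begin{thm}\label{thm:quasi}
The function $\sh\colon\Aut\Db(X)\to\bZ$ is a quasimorphism of defect at most $d$. Its homogenization $\tau^\gen$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\tau^-(\Phi)\le\tau^\gen(\Phi)\le\tau^+(\Phi)$ for every $\Phi$.
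\item If $\Psi$ acts trivially on $\HH^2(X)$, then $\tau^\gen(\Psi)=\sh(\Psi)$, and $\tau^\gen(\Phi\Psi)=\tau^\gen(\Phi)+\sh(\Psi)$ for every $\Phi$.
\end{enumerate}
\end{thm}

In particular, $\tau^\gen(\Phi)$ modulo $\bZ$ depends only on the action of $\Phi$ on $\HH^2(X)$. The theorem also constrains the relations in $\Aut\Db(X)$. Part (a) below is an inequality of Milnor--Wood type.

\begin{cor}\label{cor:group}
\begin{enumerate}[label=(\alph*)]
\item If the shift $[k]$ is a product of $g\ge1$ commutators in $\Aut\Db(X)$, then $|k|\le2d(2g-1)$.
\item The even shifts form a direct factor of the group of autoequivalences acting trivially on $H^\bullet(X,\bQ)$.
\end{enumerate}
\end{cor}

\medskip
\noindent\textbf{Entropy and numerical growth.}
Kikuta--Takahashi \cite{KT} conjectured the Gromov--Yomdin equality $h_0(\Phi)=\log\rho(N(\Phi))$. The inequality $\ge$ always holds \cite{KST}. Equality fails on K3 surfaces \cite{Ouchi}, and in fact on every projective hyperk\"ahler variety, where the discrepancy is unbounded \cite{Yos1}. Our next theorem shows that the discrepancy lives entirely on the special fibre.

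Fix a split generator $G$ of $\Db(X)$. For a kernel $K$ with associated functor $\Phi_K$, put
$$
\epsilon_t(K)=\sum_k\dim\Hom(G,\Phi_KG[k])\,e^{-kt},
$$
so that $h_t(\Phi)=\lim\frac1n\log\epsilon_t(K_{\Phi^n})$. Fix a generic deformation. We measure the complexity of $\Phi$ on the generic fibre by its most economical model:
$$
\epsilon^\gen_t(\Phi)=\inf\{\epsilon_t(E_0): E\text{ is isogenous to }\tK_\Phi\},
\qquad
h^\gen_t(\Phi)=\lim_{n\to\infty}\frac{\log\epsilon_t^\gen(\Phi^n)}{n}.
$$
Here $E_0\in\Db(X\times X)$ is the special fibre of $E$. As in \cite{FFO}, let $h_t^{\gen,\mathrm{pol}}(\Phi)$ be the limit of $(\log\epsilon^\gen_t(\Phi^n)-nh_t^\gen(\Phi))/\log n$.

\begin{thm}\label{thm:GY}
For every $\Phi\in\Aut\Db(X)$ and $t\in\bR$, these limits exist, and
$$
h_t^\gen(\Phi)=\log\rho(N(\Phi))+t\,\tau^\gen(\Phi),
\qquad
h_t^{\gen,\mathrm{pol}}(\Phi)=s(N(\Phi)).
$$
In particular, the undeformed entropy function satisfies
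$$
h_t(\Phi)\ge\log\rho(N(\Phi))+t\,\tau^\gen(\Phi).
$$
\end{thm}

Here $s(N(\Phi))$ is the polynomial growth rate of $N(\Phi)$; see \eqref{eq:growth}.

\medskip
\noindent\textbf{Outline of the proofs.}
Every deformation of the derived category of a smooth variety is Zariski local, so deformed kernels have cohomology sheaves. If a sheaf on $X\times X$ deforms to a kernel from a generic deformation to itself, its cohomological action commutes with all of $\HH^2(X)$. This forces its support to have dimension $d$.

Now let $E,F$ be cohomology sheaves of $\tK_\Phi$, and let $E^\dagger$ be the right adjoint of $E$. The kernel $E^\dagger F$ is generically a complex of length $d$ whose cohomology has codimension $d$. By an acyclicity lemma it lies in one degree. Hence nothing can cancel in the identity $\tK_\Phi^\dagger\tK_\Phi=\id$, and Theorem~\ref{thm:purity} follows. Theorem~\ref{thm:quasi} then comes from bounding the amplitude of a convolution of two sheaves.

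For Theorem~\ref{thm:GY}, we show that all kernels between the same two deformations have Hilbert polynomials that are integer multiples of that of $K_\Phi$. Using Bridgeland stability on $X\times X$, we deduce that $\tK_\Phi$ has a model with semistable special fibre. The complexity of that model is comparable to its central charge, which is linear in $N(\Phi)$.

\medskip
\noindent\textbf{Note on related work.}
Theorem~\ref{thm:GY}, and the use of kernel shifts as a quasimorphism, are modelled on \cite{Fan}. The idea of simplifying an equivalence on the generic fibre of a formal deformation is due to Huybrechts--Macr\`i--Stellari \cite{HMS}, who used commutative deformations of K3 surfaces; see also \cite{HT,Toda}. The local theory in Section~\ref{sec:def} parallels that of deformation quantization modules \cite{KS}. Proposition~\ref{prop:rigid} uses ideas of Taelman \cite{Tae} and Verbitsky \cite{Ver}. The acyclicity argument follows Mumford's treatment of the Poincar\'e bundle \cite[\S13]{Mum}, and Lemma~\ref{lem:langton} is a form of Langton's method \cite{Lan,AP}.

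Only Theorem~\ref{thm:GY} depends on the recent work \cite{Li,LLL,Xu} on stability conditions. We do not identify $\tau^\gen$ with a Lie-theoretic translation number, as \cite{Fan} does for abelian varieties. Our method also does not settle the question of Fan--Filip for strict Calabi--Yau varieties of dimension at least three.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:def} develops the deformation theory. Sections~\ref{sec:purity}, \ref{sec:quasi} and \ref{sec:GY} prove Theorems~\ref{thm:purity}, \ref{thm:quasi} and \ref{thm:GY}, in that order.

\medskip
\noindent\textbf{Conventions.}
We work over $\bC$, and all functors and quotients of complexes are derived. We write $\D(W)$ for the stable $\infty$-category of quasi-coherent complexes on $W$. A Fourier--Mukai functor $F$ is identified with its kernel, and $F^H$ is its action on rational cohomology through the Mukai vector $v$.

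The notation $a\asymp b$ means that $a/b$ lies between two positive constants. For an invertible operator $T$, the spectral radius $\rho(T)$ and the integer $s(T)\ge0$ are determined by
\begin{equation}\label{eq:growth}
\|T^n\|\asymp\rho(T)^nn^{s(T)}\qquad(n\ge1).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Split generators}
Let $T$ be a split generator of $\Db(W)$, with $W$ smooth and projective. Put $\epsilon_t(T,E)=\sum_k\dim\Hom(T,E[k])e^{-kt}$.

\begin{lemma}\label{lem:generator}
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C$ such that, if $\RHom(T,E)$ has cohomology in degrees $[a,b]$, then $E$ has cohomology in degrees $[a-C,b+C]$.
\item Let $\mu\ge0$ be a function on objects that is subadditive on triangles, is additive on direct sums, and satisfies $\mu(E[1])=e^t\mu(E)$. Then $\mu\le C_\mu\,\epsilon_t(T,-)$ for some constant $C_\mu$.
\end{enumerate}
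\end{lemma}

\begin{proof}
The object $T^\vee\boxtimes T$ split generates the diagonal. So there are integers $n_1,\dots,n_l$ such that every $E$ is a summand of a successive extension of the $l$ objects $\RHom(T,E)\otimes T[n_j]$. Both claims follow.
\end{proof}

For $W=X\times X$ and $T=G^\vee\boxtimes G$, we have $\epsilon_t(T,K)=\epsilon_t(K)$. The matrix entries of $N(\Phi_K)$ are linear combinations of Euler pairings of $K$ with fixed objects. So part (b) gives
\begin{equation}\label{eq:norm}
\|N(\Phi_K)\|\le C\epsilon_0(K).
\end{equation}

Let $\epsilon^+(\Phi)$ and $\epsilon^-(\Phi)$ be the largest and smallest $k$ with $\Hom(G,\Phi G[-k])\ne0$. The shifting numbers are $\tau^\pm(\Phi)=\lim\epsilon^\pm(\Phi^n)/n$ \cite{FF}.

\subsection{Hochschild cohomology and generic classes}\label{subsec:HH}
The Todd-twisted Hochschild--Kostant--Rosenberg isomorphisms identify the action of $\HH^\bullet(X)$ on $\HH_\bullet(X)$ with the contraction action of $\bigoplus H^q(X,\bigwedge^pT_X)$ on $H^\bullet(X,\bC)$ \cite{CRV}. They identify the action of a kernel $F$ on Hochschild homology with $F^H$ \cite[Theorem~1.2]{MS}. The contraction action is faithful, as one sees by contracting with a holomorphic volume form.

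We use the following compatibility \cite[\S6.1]{AT}. If $\xi,\xi'\in\HH^2(X)$ satisfy $F\xi=\xi'F$ as morphisms of kernels $F\to F[2]$, then
\begin{equation}\label{eq:intertwine}
F^H(\xi\cdot x)=\xi'\cdot F^H(x)\qquad(x\in H^\bullet(X,\bC)).
\end{equation}

Call $\xi\in\HH^2(X)$ \emph{generic} if every endomorphism of $H^\bullet(X,\bQ)$ that commutes with $\xi$ commutes with all of $\HH^2(X)$. The other classes form a countable union of proper linear subspaces, so generic classes exist. By \eqref{eq:intertwine}, autoequivalences preserve genericity. By faithfulness, an autoequivalence acting trivially on cohomology acts trivially on $\HH^2(X)$.

\subsection{Stability conditions and mass}
This subsection is needed only in Section~\ref{sec:GY}. Let $\sigma=(Z,\cP)$ be a stability condition on $\Db(W)$ with the support property. If $E$ has Harder--Narasimhan factors $A_j$ of phases $\phi_j$, put
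$$
m_t(E)=\sum_j|Z(A_j)|e^{t\phi_j},\qquad m=m_0.
$$
Each $m_t$ is subadditive on triangles \cite{Ike,HLR}. By the support property, $m$ takes finitely many values below any bound. The functions $\sigma\mapsto\log m(E)$, for $E\neq0$, are equicontinuous \cite[Proposition~8.1]{Bri}.

The next lemma is a special case of the strict triangle inequality; compare \cite[\S2.3]{HKKP}.

\begin{lemma}\label{lem:strict}
If $B\to E\to A$ is a nonsplit triangle and $\phi^-(A)>\phi^+(B)$, then $m(E)<m(A)+m(B)$.
\end{lemma}

\begin{proof}
Let $H_\theta^k$ denote cohomology for the heart $\cP(\theta,\theta+1]$, and put
$$
\ell_\theta(E)=\sum_k\operatorname{Im}\bigl(e^{-i\pi\theta}Z(H^k_\theta E)\bigr)=\sum_j|Z(A_j)|\,|\sin\pi(\phi_j-\theta)|.
$$
This is $1$-periodic in $\theta$, and $m=\frac\pi2\int_0^1\ell_\theta\,d\theta$. The long exact sequence gives
$$
\ell_\theta(E)=\ell_\theta(A)+\ell_\theta(B)-2\sum_k\ell_\theta(I^k),
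$$
where $I^k$ is the image of $H^k_\theta A\to H^k_\theta(B[1])$. For $\phi^+(B)<\theta<\phi^-(A)$, we have $\Hom(A,B[1])=\Hom(H^0_\theta A,H^0_\theta(B[1]))$, so $I^0\ne0$. Its phases are less than $\theta+1$, so $\ell_\theta(I^0)>0$.
\end{proof}

We quote the following theorem. The stability conditions are those of Li \cite{Li}, with the central charge rescaled. The continuous family and part (a) are due to Li--Liu--Liu--Macr\`i--Perry--Stellari--Zhao \cite[Theorems~6.2 and~7.5]{LLL}. Part (b) is due to Xu \cite[Theorem~1.1]{Xu}.

\begin{thm}\label{thm:Li}
Let $\iota\colon W\hookrightarrow\bP^r$ be a smooth projective variety, and let $H$ be the hyperplane class. For suitable $\vartheta\in(0,\pi)$ and $s_0>0$, there is a continuous path $(\sigma_s)_{s\ge s_0}$ of stability conditions on $\Db(W)$, with the support property and with central charges
$$
Z_s(E)=-\int_{\bP^r}\exp(-se^{i\vartheta}H)\operatorname{ch}(\iota_*E),
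$$
such that:
\begin{enumerate}[label=(\alph*)]
\item for each $s$ and each object $T$, there is $C$ with $\dim\Hom(T,E)\le C\,m_{\sigma_s}(E)$ for all $E$;
\item each pure Gieseker semistable sheaf is $\sigma_s$-semistable for all sufficiently large $s$.
\end{enumerate}
\end{thm}

Note that $Z_s(E)$ is a linear function of the Hilbert polynomial of $E$. For fixed $s$ and $t$ and a split generator $T$, we have
\begin{equation}\label{eq:mass-hom}
m_t(E)\asymp\epsilon_t(T,E)
\end{equation}
uniformly in $E$; compare \cite{Yos2}. One inequality is Lemma~\ref{lem:generator}(b). For the other, we may assume that $E$ is semistable of phase $\phi$. By Serre duality,
\begin{equation}\label{eq:window}
\Hom(T,E[k])\ne0\quad\Longrightarrow\quad|\phi+k|\le C_T,
\end{equation}
and then (a) gives the bound.

\section{Noncommutative deformations}\label{sec:def}
We deform derived categories abstractly, so that equivalences deform automatically. We then show that such a deformation still has coherent sheaves. We use the language of \cite{Lur}.

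\subsection{Deformations and elementary modifications}
Put $R=\bC[[\hbar]]$. A presentable stable $R$-linear $\infty$-category $\cC$ is \emph{complete} if $\hbar$ acts invertibly on no nonzero object. Then $E[\hbar^{-1}]=0$ for all $E$, so all complexes $\RHom(E,F)$ are derived $\hbar$-complete. An example is the category $\hD(\cA)$ of derived complete modules over an $R$-algebra $\cA$.

The \emph{special fibre} $\cC_0=\cC\otimes_R\bC$ is the category of modules over $R/\hbar$ in $\cC$. Let $i_*\colon\cC_0\to\cC$ be the forgetful functor and $i^*$ its left adjoint. We write $E_0=i^*E$. Since $i_*E_0=E/\hbar$, the functor $i^*$ is conservative and preserves limits and colimits. The right adjoint of $i_*$ is $i^*[-1]$, and
\begin{equation}\label{eq:reduce}
\RHom(E,F)/\hbar\cong\RHom(E_0,F_0).
\end{equation}
By completeness, $\Hom(E_0,F_0)=0$ implies $\Hom(E,F)=0$.

The truncation of $\bC\otimes_R\bC$ gives a natural triangle
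\begin{equation}\label{eq:KS}
A[1]\longrightarrow i^*i_*A\longrightarrow A\xrightarrow{\ \xi\ }A[2]\qquad(A\in\cC_0).
\end{equation}
A \emph{deformation} of a smooth quasi-projective variety $W$ is a complete category $\cW$ together with a $\bC$-linear equivalence $\cW_0\simeq\D(W)$. Its \emph{class} is the element $\xi\in\HH^2(W)$ in \eqref{eq:KS}. A deformation of $X$ is \emph{generic} if its class is generic.

Given $E\in\cW$ and a triangle $A\to E_0\to B$, the \emph{elementary modification} $E'$ is the fibre of $E\to i_*B$. Apply the octahedral axiom to $E_0\to i^*i_*B\to B$. This gives a triangle
\begin{equation}\label{eq:modify}
B\longrightarrow E'_0\longrightarrow A,
\end{equation}
and $E'_0\to E_0$ is the composite $E'_0\to A\to E_0$. If \eqref{eq:modify} splits, a splitting gives a triangle $A\to E'_0\to B$, and we can repeat the construction.

\begin{lemma}\label{lem:limit}
If the triangle \eqref{eq:modify} splits at every step, then $A\to E_0$ is the special fibre of a morphism $\widetilde A\to E$ in $\cW$.
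\end{lemma}

\begin{proof}
Let $\widetilde A$ be the limit of $\cdots\to E''\to E'\to E$. The tower of special fibres is interleaved with the constant tower $A$, and $i^*$ preserves limits.
\end{proof}

\subsection{Coherent sheaves on a deformation}
Let $\cW$ be a deformation of $W$. For an open subset $j\colon U\hookrightarrow W$, regard $\D(U)$ as a subcategory of $\D(W)$ through $j_*$, and put
$$
\cW(U)=\{E\in\cW:E_0\in\D(U)\}.
$$
An object $E\in\cW(U)$ is \emph{coherent} on $U$ if $E_0\in\Db(U)$. It is \emph{flat} if $E_0$ is a coherent sheaf on $U$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=(\alph*)]
\item The inclusion $\cW(U)\subseteq\cW$ has a left adjoint $L_U$, and $(L_UE)_0=E_0|_U$.
\item If $U=\operatorname{Spec}A$, then $\cO_U$ lifts to an object of $\cW(U)$. Moreover $\cW(U)\simeq\hD(\cA)$, where $\cA$ is a noetherian, complete, $\hbar$-torsion-free $R$-algebra with $\cA/\hbar=A$. Coherent objects correspond to bounded complexes of finitely generated modules. Flat objects correspond to finitely generated modules without $\hbar$-torsion.
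\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the localizing subcategory generated by the objects $i_*P$, where $P$ is perfect and supported on $W\setminus U$. Its right orthogonal is $\cW(U)$, because $\RHom(i_*P,E)=\RHom(P,E_0[-1])$. So there is a triangle $E'\to E\to L_UE$ with $E'$ in this subcategory. By \eqref{eq:KS}, $E'_0$ is supported on $W\setminus U$. This gives the formula.

(b) Since $\Ext^2(\cO_U,\cO_U)=0$, the special fibre of $i_*\cO_U$ is $\cO_U\oplus\cO_U[1]$. For the same reason, Lemma~\ref{lem:limit} applies to the first summand. It produces an object $O$ with $O_0=\cO_U$.

By \eqref{eq:reduce}, $\cA=\RHom(O,O)$ is complete with reduction $A$. It is therefore a torsion-free noetherian algebra in degree zero. The functor $\RHom(O,-)\colon\cW(U)\to\hD(\cA)$ reduces to global sections on $U$. So it is conservative and preserves colimits, and hence is an equivalence.

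Finitely generated projective $A$-modules lift to $\cA$. By Nakayama's lemma, if the reduction of a complete complex is a complex of such modules in degrees $[a,b]$, then the complex itself has the same form over $\cA$. Since $A$ is regular, this identifies the coherent objects. The description of flat objects follows from the long exact sequence of multiplication by $\hbar$.
\end{proof}

\begin{prop}\label{prop:t}
The coherent objects of $\cW$ carry a bounded t-structure with noetherian heart, which restricts to the standard t-structure on each affine open subset.
\end{prop}

\begin{proof}
Let $V\subseteq U$ be affine open subsets. The functor $L_V$ preserves flat objects and sends $i_*F$ to $i_*(F|_V)$. Every finitely generated $\cA$-module is a successive extension of a torsion-free module and modules killed by $\hbar$. So $L_V$ is t-exact on the coherent objects of $\cW(U)$.

Choose a finite affine cover of $W$, with intersections $U_J$. The functor $\cW\to\lim_J\cW(U_J)$ has a right adjoint given by a finite limit. The unit and counit are isomorphisms on special fibres by Zariski descent, so the functor is an equivalence. The t-structures therefore glue.
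\end{proof}

The \emph{generic fibre} $\cW_\eta$ is obtained from the category of coherent objects by inverting $\hbar$ on morphisms. We write $E\sim F$, and say that $E$ and $F$ are \emph{isogenous}, if they are isomorphic in $\cW_\eta$. The t-structure descends to $\cW_\eta$, again with noetherian heart. The $k$-th cohomology of $E$ in $\cW_\eta$ is represented by the flat object
$$
\sH^k(E)=\cH^k(E)/(\hbar\text{-power torsion}).
$$
By Nakayama's lemma,
\begin{equation}\label{eq:semicont}
\sH^k(E)\ne0\quad\Longrightarrow\quad\cH^k(E_0)\ne0.
\end{equation}
Torsion objects of the heart are successive extensions of objects $i_*F$, and $[i^*i_*F]=0$ by \eqref{eq:KS}. Hence $[E_0]\in K_0(W)$ is an isogeny invariant, and
\begin{equation}\label{eq:class}
[E_0]=\sum_k(-1)^k[\sH^k(E)_0].
\end{equation}

\subsection{Deformed kernels}
Let $\cX$ and $\cY$ be deformations of $X$ and of a smooth projective variety $Y$. Let $\Fun(\cX,\cY)$ be the category of colimit-preserving $R$-linear functors. It is complete, and by \cite{BFN} its special fibre is
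$$
\Fun_R(\cX,\cY_0)=\Fun_\bC(\cX_0,\cY_0)=\D(X\times Y).
$$
So $\Fun(\cX,\cY)$ is a deformation of $X\times Y$, and the previous subsection applies to it. We call its coherent objects \emph{kernels} $\cX\to\cY$. Composition of kernels reduces to convolution. By naturality of \eqref{eq:KS}, a kernel $F$ satisfies $F_0\xi=\xi'F_0$, where $\xi$ and $\xi'$ are the classes of $\cX$ and $\cY$.

Let $F^\dagger$ be the right adjoint of a kernel $F$. Taking right adjoints in $Fi_*=i_*F_0$ gives $i^*F^\dagger=F_0^\dagger i^*$. So $F^\dagger$ preserves colimits, and it is a kernel with special fibre $F_0^\dagger$. The operation $F\mapsto F^\dagger$ is contravariant, exact and $R$-linear.

If $\Phi\colon\Db(X)\to\Db(Y)$ is an equivalence, let $\Phi\cX$ be the category $\cX$, with its special fibre identified with $\D(Y)$ through $\Phi$. The identity functor is then a kernel
$$
\tK_\Phi\colon\cX\longrightarrow\Phi\cX,\qquad(\tK_\Phi)_0=K_\Phi.
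$$
If $Y=X$ and $\cX$ is generic, then so is $\Phi\cX$.

\subsection{Existence and interpolation}
We now show that generic deformations exist, and that any two deformations lie in one family.

\begin{prop}\label{prop:exist}
\begin{enumerate}[label=(\alph*)]
\item Every element of $\HH^2(X)$ is the class of a deformation.
\item Any two deformations of $X$ are the base changes, at $u=0$ and $u=1$, of a complete $R[u]$-linear category whose special fibre is the $\bC[u]$-linear category $\D(X\times\mathbb A^1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite affine cover of $X$, with intersections $U_J$. Let $\fa$ be the linear category whose objects are the nonempty index sets $J$, with $\fa(J,J')=\cO(U_{J'})$ if $J\subseteq J'$, and zero otherwise. We also view $\fa$ as an algebra. Taking sections over the $U_J$ embeds $\D(X)$ fully faithfully in $\D(\fa)$.

Restriction gives an isomorphism $\HH^\bullet(\fa)\cong\HH^\bullet(X)$, and the two Hochschild dg Lie algebras are quasi-isomorphic \cite[\S7]{LV}; see also \cite{RVN}. Since the canonical bundle of $X$ is trivial, they are quasi-isomorphic to an abelian dg Lie algebra \cite{Iwa}. Fix an $L_\infty$-quasi-isomorphism from the abelian Lie algebra $\HH^\bullet(X)[1]$ to the Hochschild complex of $\fa$. It assigns to each $\gamma\in\hbar\HH^2(X)[[\hbar]]$ a flat formal deformation $\fa_\gamma$ of $\fa$, with first-order term $\gamma'(0)$. Up to isomorphism, every flat formal deformation arises in this way.

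Let $\cX_\gamma\subseteq\hD(\fa_\gamma)$ consist of the objects whose special fibre lies in $\D(X)$. By \eqref{eq:KS}, the special fibre of $\cX_\gamma$ consists of those $A\in\D(\fa)$ for which the cone of $\xi\colon A\to A[2]$ lies in $\D(X)$. Since $\xi$ is nilpotent and $\D(X)$ is thick, this is exactly $\D(X)$. So $\cX_\gamma$ is a deformation of $X$, and its class is $\gamma'(0)$ up to sign. This proves (a).

Conversely, let $\cX$ be any deformation. The category $\Fun(\cX,\hD(R))$ is also a deformation of $X$. By Lemma~\ref{lem:local}, it contains lifts $\Gamma_J$ of the objects $\cO_{U_J}$. By \eqref{eq:reduce}, the complexes $\RHom(\Gamma_J,\Gamma_{J'})$ for $J\subseteq J'$ form a flat formal deformation of $\fa$, say $\fa_\gamma$. The functor $E\mapsto(\Gamma_JE)_J$ from $\cX$ to $\cX_\gamma$ is the identity on special fibres. It is fully faithful by \eqref{eq:reduce}. It is essentially surjective because a complete category is generated under colimits by the image of $i_*$.

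So the two deformations in (b) have the form $\cX_{\gamma_0}$ and $\cX_{\gamma_1}$. Apply the same construction over $\bC[u][[\hbar]]$ to $(1-u)\gamma_0+u\gamma_1$.
\end{proof}

\section{Purity of generic kernels}\label{sec:purity}
We prove Theorem~\ref{thm:purity} in this section. Fix a very ample line bundle $\cO(1)$ on $X$.

\subsection{Kernels preserving a generic class}
The symplectic form enters through the following rigidity statement.

\begin{prop}\label{prop:rigid}
Let $\cX,\cX'$ be deformations of $X$ with the same generic class, and let $T\colon\cX\to\cX'$ be a kernel.
\begin{enumerate}[label=(\alph*)]
\item There is an integer $a(T)$ such that $T_0^H$ acts by $a(T)$ on $H^0(X)$, on $H^{2d}(X)$, and on each Mukai vector $v(\cO(n))$.
\item If $T$ is flat and nonzero, then $a(T)>0$ and the support of $T_0$ has dimension $d$. Each $d$-dimensional component of the support dominates both factors of $X\times X$.
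\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:class}, we may assume that $T$ is flat and nonzero. The rational operator $f=T_0^H$ commutes with the generic class by \eqref{eq:intertwine}. Hence it commutes with all of $\HH^2(X)$.

In particular, $f$ commutes with multiplication by $H^{0,2}$. Being real, it also commutes with multiplication by $H^{2,0}$. Let $\varpi$ be the symplectic form and $L_\varpi$ multiplication by $\varpi$. The commutator of $L_\varpi$ with contraction by $\varpi^{-1}$ acts on $H^{p,q}$ by $p-d/2$, up to a common nonzero factor. So $f$ preserves $p$, and by reality it preserves $q$. For $\mu\in H^1(T_X)$, the commutator of contraction by $\mu$ with $L_\varpi$ is multiplication by $\mu\lrcorner\varpi$, and these classes exhaust $H^{1,1}$. Thus $f$ preserves degrees and commutes with multiplication by $H^2(X)$.

Since $f$ preserves degrees, $v(T_0)$ lies in $H^{2d}(X\times X)$. The lowest-degree term of the Mukai vector of a nonzero sheaf is the class of its top-dimensional support cycle. So the support has dimension $d$, and $v(T_0)=[Z]$ for a nonzero effective $d$-cycle $Z$. Let $a$ be the degree of $Z$ over the second factor, so that $f(1)=a$. Then $f$ acts by $a$ on the subalgebra generated by $H^2(X)$, which contains $H^{2d}(X)$. For $\alpha$ in this subalgebra and any class $\beta$,
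\begin{equation}\label{eq:Z}
\int_Z\alpha_1\beta_2=a\int_X\alpha\beta,
\end{equation}
where subscripts denote pullback from the two factors.

By Yau's theorem, $c_1(\cO(1))$ contains a Ricci-flat K\"ahler form $\omega$. Let $\Omega$ be a constant multiple of $\varpi^{d/2}$ with $\Omega\wedge\overline\Omega=\omega^d$. By \eqref{eq:Z},
$$
\int_Z(\Omega_1-\Omega_2)\wedge\overline{(\Omega_1-\Omega_2)}=0.
$$
So $\Omega_1=\Omega_2$ on the smooth locus of $Z$, and hence $\omega_1^d=\omega_2^d$ there. At a smooth point, diagonalize $\omega_1$ and $\omega_2$ relative to the K\"ahler form $\omega_1+\omega_2$, with eigenvalues $x_j$ and $1-x_j$. Then
$$
\frac{\omega_1^d}{(\omega_1+\omega_2)^d}=\prod_{j=1}^d\sqrt{x_j(1-x_j)}\le2^{-d},
$$
with equality only if $\omega_1=\omega_2$. But \eqref{eq:Z} gives $\int_Z(\omega_1+\omega_2)^d=2^d\int_Z\omega_1^d$. Hence $\omega_1=\omega_2$ on the smooth locus of $Z$.

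Both projections are therefore holomorphic local isometries on that locus. This proves (b). It also shows that the two pullbacks of the Chern--Weil form representing $\gamma=v(\cO(n))$ agree there. So $\int_Z\gamma_1\beta_2=a\int_X\gamma\beta$ for every $\beta$, which means that $f(\gamma)=a\gamma$.
\end{proof}

Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence, so that $\dim Y=d$. Fix a very ample line bundle $\cO(1)$ on $Y$. For $K\in\Db(X\times Y)$, the Hilbert polynomial with respect to $\cO(1)\boxtimes\cO(1)$ is $P_K(n)=\chi(\cO(-n),\Phi_K\cO(n))$.

\begin{cor}\label{cor:hilbert}
Let $\cX$ be generic, and let $E,F\colon\cX\to\Phi\cX$ be kernels.
\begin{enumerate}[label=(\alph*)]
\item $P_{E_0}$ is an integer multiple of $P_{K_\Phi}$.
\item If $E$ and $F$ are flat and nonzero, then $E^\dagger F\not\sim0$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $E=\tK_\Phi S$ and $F=\tK_\Phi T$, with kernels $S,T\colon\cX\to\cX$. Proposition~\ref{prop:rigid}(a) gives $P_{E_0}=a(S)P_{K_\Phi}$, which is (a).

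A nonzero sheaf has nonzero Hilbert polynomial. So in (b), both $a(S)$ and $a(T)$ are nonzero. For a point $x\in X$,
$$
\chi(\cO_x,E_0^\dagger F_0\cO_X)=\chi(S_0\cO_x,T_0\cO_X)=a(S)a(T)\ne0.
$$
Hence the class of $(E^\dagger F)_0$ is nonzero.
\end{proof}

\subsection{An acyclicity lemma}
We first prove a local statement, and then apply it to the kernels $E^\dagger F$.

\begin{lemma}\label{lem:acyclic}
Let $T$ be a coherent object on a deformation of $W$, and let $\zeta\in W$ be a point of codimension $c$. Suppose that, near $\zeta$, $T_0$ is a complex of vector bundles in degrees $[-c,0]$. Suppose also that every sheaf $\sH^k(T)_0$ has a stalk of finite length at $\zeta$. Then this stalk is zero for $k\ne0$.
\end{lemma}

\begin{proof}
Choose an affine neighbourhood $\operatorname{Spec}A$ of $\zeta$. Let $M$ and $M^k$ be the objects of $\hD(\cA)$ corresponding to $T$ and $\sH^k(T)$. After shrinking the neighbourhood, $M$ is a complex of finitely generated projective $\cA$-modules in degrees $[-c,0]$. Since the local ring at $\zeta$ is regular of dimension $c$, we may also assume that $\Ext^j_A(M^k/\hbar,A)=0$ for all $k$ and all $j\ne c$.

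Put $\mathbb D=\RHom_\cA(-,\cA)$. The reduction of $\mathbb DM^k$ is $\RHom_A(M^k/\hbar,A)$. So $\mathbb DM^k$ is a torsion-free module placed in degree $c$, and it is nonzero if $M^k$ is. Consequently
$$
H^{c-k}(\mathbb DM)[\hbar^{-1}]\cong\Ext^c_\cA(M^k,\cA)[\hbar^{-1}].
$$
Since $\mathbb DM$ lies in degrees $[0,c]$, we get $M^k=0$ for $k<0$. Since $M$ lies in degrees at most zero, $M^k=0$ for $k>0$ as well.
\end{proof}

\begin{prop}\label{prop:exact}
Let $\cX,\cX'$ be deformations of $X$ with the same generic class. Let $\cY$ be a deformation of a smooth projective variety $Y$ of dimension $d$. If $E\colon\cX'\to\cY$ and $F\colon\cX\to\cY$ are flat kernels, then $\sH^k(E^\dagger F)=0$ for all $k\ne0$.
\end{prop}

\begin{proof}
Put $T=E^\dagger F$. Choose a dense open subset $U\subseteq X$ over which the sheaves $E_0$ and $F_0$ are flat. For closed points $x,x'\in U$, the derived fibre of $T_0$ at $(x,x')$ is
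$$
\RHom_X(\cO_{x'},T_0\cO_x)[d]=\RHom_Y(E_0\cO_{x'},F_0\cO_x)[d].
$$
Both arguments on the right are sheaves, so this complex lies in degrees $[-d,0]$. Hence $T_0$ is, locally on $U\times U$, a complex of vector bundles in degrees $[-d,0]$.

Suppose that $\sH^k(T)\ne0$. By Proposition~\ref{prop:rigid}(b), the support of $\sH^k(T)_0$ has a $d$-dimensional component, whose generic point $\zeta$ lies in $U\times U$. By the same proposition, every $\sH^j(T)_0$ has support of dimension at most $d$, and so has finite length at $\zeta$. Lemma~\ref{lem:acyclic} gives $k=0$.
\end{proof}

\subsection{Purity and independence of the deformation}
We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
Fix a generic deformation $\cX$, and put $K=\tK_\Phi$. Since $[K_\Phi]\neq0$, we have $K\not\sim0$. Let $p\le q$ be the smallest and largest degrees with $\sH^k(K)\ne0$. We compute in the generic fibres.

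For a flat kernel $F\colon\cX\to\Phi\cX$, the contravariant functor $E\mapsto E^\dagger F$ sends the heart to the heart, by Proposition~\ref{prop:exact}. So $K^\dagger F$ lies in degrees at most $-p$, and its cohomology in degree $-p$ is $\sH^p(K)^\dagger F$. It follows that $K^\dagger\circ\tau_{<q}K$ lies in degrees less than $q-p$, and therefore
$$
\sH^{q-p}(K^\dagger K)\sim\sH^p(K)^\dagger\,\sH^q(K).
$$
The right side is nonzero by Corollary~\ref{cor:hilbert}(b). But $K^\dagger K=\id$ is flat. Hence $p=q$, and $K\sim\sH^p(K)[-p]$.

It remains to show that $p$ does not depend on $\cX$. Take two generic deformations, with degrees $p_0$ and $p_1$. Join them by a family $\cX_u$ as in Proposition~\ref{prop:exist}(b). The category $\cW$ of colimit-preserving $R[u]$-linear functors $\cX_u\to\Phi\cX_u$ is a deformation of $X\times Y\times\mathbb A^1$. Let $\mathbf K\in\cW$ be the identity functor, and put $M^k=\sH^k(\mathbf K)$.

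For $c\in\{0,1\}$, the base change $\cW^c$ at $u=c$ is the functor category for the corresponding generic deformation. The forgetful functor $\cW^c\to\cW$ reduces to pushforward along a closed immersion. So it preserves flat objects, and on generic fibres it is t-exact and conservative. It sends the base change of any object $M$ to the cone of $u-c$ on $M$.

By the first part, the cone of $u-c$ on $\mathbf K$ has cohomology only in degree $p_c$ in $\cW_\eta$. So for $k\ne p_c$, the endomorphism $u-c$ of $M^k$ is surjective in the heart of $\cW_\eta$. That heart is noetherian, so it is an isomorphism. Thus the base change of $M^k$ to $\cW^c$ is isogenous to zero, and
$$
[M^k_0|_{u=c}]=0\quad\text{in }K_0(X\times Y)\qquad(k\ne p_c).
$$
This class is independent of $c$. If $p_0\ne p_1$, it vanishes for every $k$. Then \eqref{eq:class} gives $[K_\Phi]=0$, a contradiction. We put $\sh(\Phi)=-p$.
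\end{proof}

\section{The translation quasimorphism}\label{sec:quasi}
We use standard facts from \cite[Chapter~2]{Cal}. If $q$ is a quasimorphism of defect at most $D$, then its homogenization differs from $q$ by at most $D$ and has defect at most $2D$. A homogeneous quasimorphism is conjugation invariant, is additive on commuting elements, and is bounded by its defect on commutators.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $\cX$ be generic. The kernel $\tK_{\Phi\Psi}$ is the composite
$$
\cX\xrightarrow{\ \tK_\Psi\ }\Psi\cX\xrightarrow{\ \tK_\Phi\ }\Phi\Psi\cX.
$$
Since $\Psi\cX$ is generic, Theorem~\ref{thm:purity} applies to both arrows. It gives flat kernels $E,F$ with
$$
\tK_{\Phi\Psi}\sim EF[\sh(\Phi)+\sh(\Psi)].
$$
The convolution $E_0F_0$ is obtained by restricting the sheaf $F_0\boxtimes E_0$ along a regular embedding of codimension $d$, and pushing forward along fibres of dimension $d$. So it lies in degrees $[-d,d]$. By \eqref{eq:semicont},
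$$
|\sh(\Phi\Psi)-\sh(\Phi)-\sh(\Psi)|\le d.
$$

(a) By \eqref{eq:semicont}, $K_\Phi$ has nonzero cohomology in degree $-\sh(\Phi)$. Lemma~\ref{lem:generator}(a) then gives
$$
\epsilon^-(\Phi)-C\le\sh(\Phi)\le\epsilon^+(\Phi)+C,
$$
with $C$ independent of $\Phi$. Replace $\Phi$ by $\Phi^n$, divide by $n$, and pass to the limit.

(b) Suppose that $\Psi$ acts trivially on $\HH^2(X)$. Then $\cX$ and $\Psi\cX$ have the same class. We have $\tK_\Psi=\tK_\Phi^\dagger\tK_{\Phi\Psi}$, so Theorem~\ref{thm:purity} and Proposition~\ref{prop:exact} give
\begin{equation}\label{eq:additive}
\sh(\Psi)=\sh(\Phi\Psi)-\sh(\Phi).
\end{equation}
Thus $\sh$ is a homomorphism on the normal subgroup of all such $\Psi$. There it equals $\tau^\gen$, and so it is invariant under conjugation by $\Aut\Db(X)$. Now $(\Phi\Psi)^n$ is the product of $\Phi^n$ and $n$ conjugates of $\Psi$. By \eqref{eq:additive}, $\sh((\Phi\Psi)^n)=\sh(\Phi^n)+n\,\sh(\Psi)$, which proves (b).
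\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
We have $\tau^\gen([k])=k$, and $\tau^\gen$ has defect at most $2d$. On a product of $g$ commutators it is therefore bounded by $2dg+2d(g-1)$. This proves (a).

Suppose that $\Psi^H=\id$, and write $\tK_\Psi\sim E[\sh(\Psi)]$ with $E$ flat. Proposition~\ref{prop:rigid} gives $1=(-1)^{\sh(\Psi)}a(E)$ with $a(E)>0$, so $\sh(\Psi)$ is even. By \eqref{eq:additive}, the map $\Psi\mapsto[\sh(\Psi)]$ is a homomorphic retraction onto the central subgroup of even shifts. This proves (b).
\end{proof}

\begin{eg}\label{eg:mean}
The mean $\frac12(\tau^++\tau^-)$ cannot replace $\tau^\gen$. Let $X$ be a K3 surface with disjoint smooth rational curves $C_1,C_2$. The spherical twists $T_1,T_2$ along $\cO_{C_1},\cO_{C_2}$ commute.

Each $\Phi\in\{T_1,T_2,T_1T_2\}$ fixes a general skyscraper sheaf and sends some $\cO_{C_i}$ to $\cO_{C_i}[-1]$. The cone of $G\to\Phi^nG$ is built from objects $\cO_{C_i}[j]$ with $-n-O(1)\le j\le O(1)$. So all three have $\tau^+=0$ and $\tau^-=-1$. The mean is homogeneous but not additive on $T_1,T_2$, so it is not a quasimorphism.
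\end{eg}

\section{Gromov--Yomdin equalities on the generic fibre}\label{sec:GY}
Theorem~\ref{thm:GY} follows from an estimate that is uniform over the whole autoequivalence group.

\begin{thm}\label{thm:uniform}
For each $t\in\bR$,
$$
\epsilon_t^\gen(\Phi)\asymp e^{t\tau^\gen(\Phi)}\|N(\Phi)\|,
$$
with constants independent of $\Phi\in\Aut\Db(X)$ and of the generic deformation.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:GY}]
By Theorem~\ref{thm:uniform} and \eqref{eq:growth},
$$
\log\epsilon^\gen_t(\Phi^n)=n\bigl(\log\rho(N(\Phi))+t\tau^\gen(\Phi)\bigr)+s(N(\Phi))\log n+O(1).
$$
This gives both equalities. The inequality holds because $\epsilon_t(K_{\Phi^n})\ge\epsilon_t^\gen(\Phi^n)$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:uniform}.

\subsection{Models of least mass}
Let $\cW$ be a deformation of a smooth projective variety $W$. Fix a stability condition on $\Db(W)$ with the support property. A \emph{model} of a coherent object is any object isogenous to it.

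\begin{lemma}\label{lem:langton}
Let $E\not\sim0$ be coherent.
\begin{enumerate}[label=(\alph*)]
\item If $m(E_0)$ is least among the models of $E$, then every Harder--Narasimhan factor of $E_0$ is the special fibre of a coherent object.
\item If $E$ has a model $P$ with $P_0$ semistable, then $m_t(E_0)\ge m_t(P_0)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the models $F$ of $E$ with $m_t(F_0)\le m_t(E_0)$ for all $t$. Choose one for which $m(F_0)$ is least. Let $A\to F_0\to B$ be the triangle in which $A$ is the first Harder--Narasimhan factor.

By \eqref{eq:modify} and subadditivity, the elementary modification $F'$ is again one of these models. By minimality and Lemma~\ref{lem:strict}, the triangle \eqref{eq:modify} splits. So $F'$ is also minimal, and the argument repeats. Lemma~\ref{lem:limit} gives a triangle of coherent objects
$$
\widetilde A\longrightarrow F\longrightarrow\widetilde B
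$$
with special fibre $A\to F_0\to B$.

(a) Here we may take $F=E$. Let $B'$ be any model of $\widetilde B$, and choose a morphism $B'\to\widetilde B$ that is invertible in $\cW_\eta$. Pulling back the triangle gives a model of $E$ whose special fibre has mass at most $m(A)+m(B'_0)$. Since $m(E_0)=m(A)+m(B)$, we get $m(B)\le m(B_0')$. So either $B=0$, or $\widetilde B$ satisfies the hypotheses of (a). We conclude by induction on the number of factors.

(b) Let $\psi$ and $\phi$ be the phases of $A$ and $P_0$. By \eqref{eq:reduce}, $\Hom(\widetilde A,\widetilde B[k])=0$ for $k\le0$. Hence
$$
\Hom(\widetilde A,F)=\End(\widetilde A),\qquad\Hom(F,\widetilde B)=\End(\widetilde B).
$$
Since $Z(A)\ne0$, we have $\widetilde A\not\sim0$. The first equality gives $\Hom(\widetilde A,P)\ne0$, so $\psi\le\phi$. All phases of $B$ are then less than $\phi$, so $\Hom(P,\widetilde B)=0$. The second equality now gives $\widetilde B\sim0$.

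Thus $\widetilde A\sim P$. It follows that $\Hom(P,\widetilde A)\neq0$, so $\psi=\phi$, and also that $Z(A)=Z(P_0)$. Finally,
$$
m_t(E_0)\ge m_t(F_0)\ge m_t(A)=m_t(P_0).\qedhere
$$
\end{proof}

\subsection{Semistable reduction of kernels}
Embed $X\times X$ by $\cO(1)\boxtimes\cO(1)$, and let $\sigma_s$ be the path of Theorem~\ref{thm:Li}. This path does not depend on $\Phi$.

\begin{prop}\label{prop:semistable}
For every $\Phi\in\Aut\Db(X)$, every generic deformation and every $s\ge s_0$, the kernel $\tK_\Phi$ has a model with $\sigma_s$-semistable special fibre.
\end{prop}

\begin{proof}
Let $\mu(s)$ be the least $\sigma_s$-mass of the special fibre of a model of $\tK_\Phi$. By equicontinuity, $\mu$ is continuous.

Take a model attaining $\mu(s)$. By Lemma~\ref{lem:langton}(a), its Harder--Narasimhan factors $A_1,\dots,A_l$ are special fibres of kernels $\cX\to\Phi\cX$. Corollary~\ref{cor:hilbert}(a) gives $Z_s(A_j)=a_jZ_s(K_\Phi)$ with $a_j\in\bZ$. These central charges are nonzero. So $Z_s(K_\Phi)\ne0$, all $a_j$ are nonzero, and
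$$
\frac{\mu(s)}{|Z_s(K_\Phi)|}=\sum_{j=1}^l|a_j|.
$$
The left side is continuous in $s$ and the right side is a positive integer. Hence the ratio is a constant $\nu\ge l$. It suffices to show that $\nu\le1$.

By Theorem~\ref{thm:purity}, some model has special fibre $E_0[\sh(\Phi)]$, where $E_0$ is a nonzero sheaf. Filter $E_0$ with pure Gieseker semistable quotients $Q_j$. By Theorem~\ref{thm:Li}(b) and subadditivity,
$$
\mu(s)\le\sum_j|Z_s(Q_j)|\qquad(s\gg0).
$$
A sheaf $Q$ of dimension $e$ has $|Z_s(Q)|=\deg(Q)s^e/e!+O(s^{e-1})$, and degrees are additive in the top dimension. So the right side is asymptotic to $|Z_s(E_0)|=|Z_s(K_\Phi)|$ as $s\to\infty$. Hence $\nu\le1$.
\end{proof}

\subsection{Uniform comparison with the numerical action}
We now combine the two preceding subsections.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Use the stability condition $\sigma_{s_0}$, with central charge $Z$. By Proposition~\ref{prop:semistable}, $\tK_\Phi$ has a model $P$ with $P_0$ semistable, say of phase $\phi$. Lemma~\ref{lem:langton}(b) and \eqref{eq:mass-hom} give
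$$
\epsilon_t^\gen(\Phi)\asymp m_t(P_0)=e^{t\phi}|Z(K_\Phi)|.
$$

By \eqref{eq:semicont}, $P_0$ has nonzero cohomology in degree $-\sh(\Phi)$. By \eqref{eq:window} and Lemma~\ref{lem:generator}(a), all its cohomology lies within a fixed distance of degree $-\phi$. Since $|\sh-\tau^\gen|\le d$, the difference $\phi-\tau^\gen(\Phi)$ is uniformly bounded.

The Hilbert polynomial of $K_\Phi$ is a fixed linear function of $N(\Phi)$, so $|Z(K_\Phi)|\le C\|N(\Phi)\|$. Conversely, $P_0$ and $K_\Phi$ have the same class. So \eqref{eq:norm} and \eqref{eq:mass-hom} give
$$
\|N(\Phi)\|\le C\epsilon_0(P_0)\le C'm(P_0)=C'|Z(K_\Phi)|.
$$
None of the constants depends on $\Phi$ or on the deformation.
\end{proof}

\end{document}
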